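\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\B{\mathcal B}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\H{\mathcal H}
\def\h{\mathfrak h}
\def\N{\mathbb N}
\def\O{\mathcal O}
\def\R{\mathbb R}
\def\S{\mathcal S}
\def\T{\mathcal T}
\def\Z{\mathbb Z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Deterministic surface potentials on a lattice half-space:
Embedded eigenvalues, absolute continuity, and asymptotic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
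\maketitle

\begin{abstract}
We consider the Dirichlet Laplacian on $\Z^d\times\N$ with an arbitrary real
potential on the boundary. We prove that, apart from at most $d$ thresholds,
singular spectrum in the bulk band is confined to a set of energies which depends
only on the behaviour of the potential at infinity. This set is unchanged by any
perturbation tending to zero, however slowly. In particular, a potential tending to
zero or to infinity creates no singular continuous spectrum in the band and no
embedded eigenvalue away from the thresholds, and its wave operators are complete
on the band. Up to the thresholds, this removes the randomness from a theorem of
Jak\v si\'c and Last. The proof rests on a weighted estimate, with no loss, for
sequences having a spectral gap.
\end{abstract}

\textbf{2020 Mathematics Subject Classification:} 81Q10, 47A40, 47B39

\smallskip

\textbf{Keywords:} surface potentials, embedded eigenvalues, wave operators,
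positive commutators, discrete Laplacian.

\tableofcontents

\section{Introduction and main results}\label{sec_intro}

A potential carried by the boundary of a half-space can both scatter waves back into
the bulk and bind waves to the boundary. On the lattice, this has been studied since
the 1990s for random, quasi-periodic and periodic potentials, see
\cite{BBP03,CS00,Jak01,JL00,JL01,JM98a,JM98b} and references therein. Outside the
spectrum of the free Laplacian, the bulk band, the bound waves can localise and
produce dense point spectrum \cite{JM98b}. Inside the band they can radiate, and one
expects radiation to destroy singular spectrum. Jak\v si\'c and Last \cite{JL00}
confirmed this for independent random potentials with densities: the spectrum in the
band is then almost surely purely absolutely continuous. They also proved that the
wave operators are almost surely complete on the band if, in addition, the potential
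tends to infinity (or to zero, in the preprint version).

These statements give no information on a prescribed potential, and it is natural to
ask whether the last one needs randomness at all. The delicate point is the absence
of embedded eigenvalues. For potentials filling the whole space, this requires a
rate of decay: Kato's condition $V(x)=o(|x|^{-1})$ \cite{Kat59} fails to be
sufficient once $o$ is replaced by $O$. On lattices, absence of embedded eigenvalues
is known for finitely supported potentials \cite{IM14}. Recently, Ganguly and Liu
\cite{GL26} proved it at the regular energies of $\Z^2$ for
$V(n)=O(|n|^{-1-\varepsilon})$, and gave counterexamples of size $O(|n|^{-1})$. For
the continuous half-space, a Rellich type theorem for compactly supported
perturbations of a constant impedance is proved in \cite{Wat26}. We know of no
earlier result excluding embedded eigenvalues for all surface potentials tending to
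zero. We show here that no rate is needed, in any dimension and over a large class
of backgrounds.

We now describe the model. Let $d\ge1$, $\N:=\{0,1,\dots\}$, $\h:=\ell^2(\Z^d)$ and
$\H:=\h\otimes\ell^2(\N)$. Let $L$ be the adjacency operator of $\Z^d$. The Fourier
transform $\widehat f(\theta):=\sum_nf(n)\e^{-in\cdot\theta}$ turns $L$ into
multiplication by $\Phi(\theta):=2\sum_{j=1}^d\cos(\theta_j)$. With
$\Delta_{\rm D}$ the adjacency operator of $\N$, the trace
$\gamma\psi:=\psi(\,\cdot\,,0)$, and an arbitrary function $V:\Z^d\to\R$, we set
$$
H_0:=L\otimes1+1\otimes\Delta_{\rm D}
\quad\hbox{and}\quad
H:=H_0+\gamma^*V\gamma.
$$
The operator $H$ is self-adjoint on $\{\psi\in\H\mid V\gamma\psi\in\h\}$. The
spectrum of $H_0$ is purely absolutely continuous, and is the closure of the band
$I:=(-2d-2,2d+2)$. We define the set of thresholds by
$$
\T:=\{2d+2-4j\mid j=1,\dots,d\}\quad\hbox{if $d\ge2$,}
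\qquad\T:=\varnothing\quad\hbox{if $d=1$.}
$$

The results are expressed through an operator acting on the boundary. The spectral
measure of $\Delta_{\rm D}$ at the site $0$ has density
$\rho(s):=\frac1{2\pi}(4-s^2)_+^{1/2}$. Its Cauchy transform
$g(z):=\int\rho(s)(z-s)^{-1}\d s$ extends continuously from $\im z>0$ to
$\im z\ge0$, and satisfies
\begin{equation}\label{eq_g}
g(z)+g(z)^{-1}=z,\qquad|g(z)|\le1,\qquad\im g(x)=-\pi\rho(x)\quad(x\in\R).
\end{equation}
Thus $|g(x)|=1$ on $[-2,2]$, while $|g(x)|^{-1}=\zeta(|x|)$ for $|x|\ge2$, where
$\zeta(x):=\frac12\big(x+(x^2-4)^{1/2}\big)$. For $\im z\ge0$ and any function
$\alpha:\Z^d\to\R$, we define bounded operators in $\h$ by
$$
\Gamma(z):=g(z-L)\quad\hbox{and}\quad
K_\alpha(z):=\cos(\alpha)-\sin(\alpha)\,\Gamma(z).
$$
Both are norm continuous in $z$. If $\alpha=\arctan(V)$, then
$K_\alpha(z)=\cos(\alpha)\big(1-V\Gamma(z)\big)$ is a version of the
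Birman--Schwinger operator which stays bounded when $V$ is not. Our main result is
the following.

\begin{Theorem}\label{thm_main}
Let $\alpha:\Z^d\to\R$ be arbitrary and let $E\in I\setminus\T$. If $K_\alpha(E)$
is a Fredholm operator, then it is invertible.
\end{Theorem}

This is false for energies outside $\overline I$, where the kernel of $K_\alpha(E)$
accounts for the discrete eigenvalues of $H$. To draw the spectral consequences, we
introduce the \emph{guiding set}
$$
\Sigma(V):=\big\{E\in I\mid\hbox{$K_{\arctan(V)}(E)$ is not Fredholm}\big\}.
$$
It is closed in $I$, and depends only on the behaviour of $V$ at infinity. For a
constant potential, it is the part of the band of surface waves lying in $I$.

\begin{Theorem}\label{thm_spec}
Let $V:\Z^d\to\R$ be arbitrary, and set $\Omega:=I\setminus(\Sigma(V)\cup\T)$.
\begin{enumerate}
\item[(a)] For each compact $J\subset\Omega$, the operators
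$\gamma(\lambda\pm i\eta-H)^{-1}\gamma^*$ are bounded in $\h$ uniformly in
$\lambda\in J$ and $\eta\in(0,1]$.
\item[(b)] The spectrum of $H$ in $\Omega$ is purely absolutely continuous.
\item[(c)] The wave operators
$\slim_{t\to\pm\infty}\e^{itH}\e^{-itH_0}1_\Omega(H_0)$ exist and have range
$\Ran1_\Omega(H)$.
\end{enumerate}
\end{Theorem}

The first application is the deterministic version of the theorem of Jak\v si\'c
and Last.

\begin{Corollary}\label{cor_JL}
Assume that
\begin{equation}\label{eq_cond}
\limsup_{|n|\to\infty}|V(n)|<1\qquad\hbox{or}\qquad
\liminf_{|n|\to\infty}|V(n)|\ge\zeta(4d+2).
\end{equation}
Then $\Sigma(V)=\varnothing$. Hence $H$ has no singular continuous spectrum in $I$
and no eigenvalue in $I\setminus\T$, and the wave operators have range
$\Ran1_{I\setminus\T}(H)$.
\end{Corollary}

The two constants in \eqref{eq_cond} are optimal, see Remark \ref{rem_sharp}.
Moreover, a potential tending to $1$ can create an embedded eigenvalue, see Example
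\ref{ex_eigen}. The second application concerns other backgrounds.

\begin{Corollary}\label{cor_stable}
Let $V=V_0+W$ with $V_0,W$ real and $W(n)\to0$ as $|n|\to\infty$. Then
$\Sigma(V)=\Sigma(V_0)$. Furthermore:
\begin{enumerate}
\item[(a)] If $V_0(n)=\sum_{l\in(\Z/N\Z)^d}v_l\,\e^{2\pi il\cdot n/N}$ is periodic,
then $\Sigma(V)$ is the set of $E\in I$ such that, for some $\theta\in\R^d$,
$$
\det\Big(\delta_{ll'}-v_{l-l'}\,g\big(E-\Phi(\theta+2\pi l'/N)\big)\Big)_{l,l'}=0.
$$
\item[(b)] Let $V_0(n)=a\tan(\pi\omega\cdot n+\omega_0)$ be a Maryland potential,
finite at each site, with $a>0$ and $1,\omega_1,\dots,\omega_d$ rationally
independent. Then $\Sigma(V)=\varnothing$.
\item[(c)] Let $V_0$ be supported on a union of sets $S_j$ of uniformly bounded
diameter, with ${\rm dist}(S_j,\bigcup_{i\ne j}S_i)\to\infty$, and take arbitrary
values there. Then $\Sigma(V)\subset\T$.
\end{enumerate}
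\end{Corollary}

For $W=0$, the absolute continuity in case (b) is due to Jak\v si\'c and Molchanov
\cite{JM98a}, see also \cite{BBP03}. Two questions are not settled here. For
$d\ge2$, we do not decide whether the $d$ thresholds can be eigenvalues under
\eqref{eq_cond}. We also make no claim on the spectral type inside $\Sigma(V)$.

Let us explain the proof of Theorem \ref{thm_main}. A vector $f$ in the kernel of
$K_\alpha(E)$ does not radiate, which means that $\widehat f$ vanishes on a
nonempty open set. It is therefore enough to prove that $f$ decays exponentially.
The obstacle is that the symbol of $\Gamma(E)$ has square root singularities on the
boundary of this open set, so that the kernel of $\Gamma(E)$ decays only like a
power. We show that, on non-radiating vectors, $\Gamma(E)$ nevertheless almost
commutes with weights of small exponential growth (Proposition \ref{prop_weight}).
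Since $V$ need not decay at any rate, the estimate must have no loss. We obtain it
by writing the singular part of $\Gamma(E)f$ as the value at time $0$ of a solution
of an evolution equation. Because $f$ does not radiate, this solution vanishes at
both $t=+\infty$ and $t=-\infty$.

Several ingredients come from elsewhere. The use of Mourre's positive commutators
\cite{Mou81} to prove decay is due to Froese and Herbst \cite{FH82}. It was carried
over to $\Z^d$ by Mandich \cite{Man19}, who fits the weight to the conjugate
operator; we fit the conjugate operator to the weight. A calculus for the weighted
lattice Laplacian, leading first to polynomial and then to exponential decay, also
appears in \cite{GL26}. Bounded functions of a conjugate operator go back to Lavine
\cite{Lav69}. Multiplying an evolution equation by the sign of its
non-self-adjoint part is the method of Nirenberg and Treves \cite{NT70}.

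\section{Reduction to the boundary}\label{sec_boundary}

Scalar products are antilinear in the first argument. For $E\in I$, we introduce the
nonempty open set of open channels and the space of non-radiating vectors:
$$
\O_E:=\{\theta\mid|E-\Phi(\theta)|<2\},\qquad
\B_E:=\{f\in\h\mid\hbox{$\widehat f=0$ a.e.\ on $\O_E$}\}.
$$
The space $\B_E$ reduces $L$. For $x\in(E-2,E+2)$, the operator $x-L$ is invertible
on $\B_E$, and the inverse has norm at most $1/{\rm dist}(x,\{E-2,E+2\})$. For real
$x$, the notation $(x-L)^{-1}$ always refers to this inverse.

The first part of the next lemma is the usual separation of real and imaginary
parts; see \cite[Prop.~1.2]{NRT19} for periodic surface potentials.

\begin{Lemma}\label{lemma_kernel}
Let $\alpha:\Z^d\to\R$ and $E\in I$. Then $\ker K_\alpha(E)\subset\B_E$. If
$K_\alpha(E)$ is Fredholm, then its index is $0$.
\end{Lemma}

\begin{proof}
Let $\im z\ge0$, $K_\alpha(z)f=0$ and $u:=\Gamma(z)f$. Since
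$\cos(\alpha)f=\sin(\alpha)u$, one has $f=p\sin(\alpha)$ and $u=p\cos(\alpha)$ with
$p:=f\sin(\alpha)+u\cos(\alpha)$. Thus $\langle f,u\rangle$ is real, that is,
$$
\int\im g\big(z-\Phi(\theta)\big)\,|\widehat f(\theta)|^2\,\d\theta=0.
$$
If $z=E$, then \eqref{eq_g} gives $f\in\B_E$. If $\im z>0$, then
$\im g(z-\Phi)<0$ everywhere, and so $f=0$.

Suppose now that $\im z>0$ and $K_\alpha(z)^*h=0$, and set $h_1:=\sin(\alpha)h$.
Then $\cos(\alpha)h=\Gamma(z)^*h_1$, so that $\langle h_1,\Gamma(z)^*h_1\rangle$ is
real. It follows that $h_1=0$, then that $\cos(\alpha)h=0$, and so $h=0$. If
$K_\alpha(E)$ is Fredholm, then $K_\alpha(E+i\eta)$ is Fredholm with the same index
for small $\eta>0$, and we have just seen that this index is $0$.
\end{proof}

Next, we split $\Gamma(E)$ into smooth pieces. For $\nu\in C^\infty_{\rm c}(\R)$,
set
$$
\kappa_\nu(t):=\int\nu(x)\e^{-itx}\d x,\qquad
\|\nu\|_*:=\|\kappa_\nu\|_{L^1}+\|\kappa_\nu\|_{L^2},
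$$
and
$$
T_\nu:=\lim_{\eta\searrow0}\int\nu(x)(x+i\eta-L)^{-1}\d x
=-i\int_0^\infty\kappa_\nu(-t)\,\e^{-itL}\,\d t.
$$
The operator $T_\nu$ is a smooth function of $L$, and $\|T_\nu\|\le\|\nu\|_*$. If
$\nu$ is supported in $(E-2,E+2)$, then
\begin{equation}\label{eq_T}
T_\nu f=\int\nu(x)(x-L)^{-1}f\,\d x,\qquad f\in\B_E.
\end{equation}
Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,\frac12]$ and
to $1$ on $[1,\infty)$, and let $y_\pm(x):=2\pm(E-x)$. For $J\ge0$ and $j\ge1$,
define
\begin{align*}
\nu_J(x)&:=\rho(E-x)\,\chi\big(2^Jy_+(x)\big)\,\chi\big(2^Jy_-(x)\big),\\
\nu_j^\pm(x)&:=\rho(E-x)
\Big(\chi\big(2^jy_\pm(x)\big)-\chi\big(2^{j-1}y_\pm(x)\big)\Big).
\end{align*}
These functions belong to $C^\infty_{\rm c}\big((E-2,E+2)\big)$, and $\nu_j^\pm$ is
supported within distance $2^{1-j}$ of $E\pm2$. Since
$\rho(E-x)=\frac1{2\pi}(y_+y_-)^{1/2}$ on $(E-2,E+2)$, one has
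$\nu_j^\pm=2^{-j/2}a_j(2^jy_\pm)$ for a bounded sequence $(a_j)$ in
$C_{\rm c}^\infty(\R)$. Hence $\|\nu_j^\pm\|_*\le c\,2^{-j/2}$. As
$\rho(E-\,\cdot\,)=\nu_J+\sum_{j>J}(\nu_j^++\nu_j^-)$, we obtain the norm
convergent expansion
\begin{equation}\label{eq_split}
\Gamma(E)=T_{\nu_J}+\sum_{j>J}\big(T_{\nu_j^+}+T_{\nu_j^-}\big).
\end{equation}

\section{Analysis of the weighted boundary operator}\label{sec_weight}

In this section, we fix $E\in I$ such that neither $E-2$ nor $E+2$ is a critical
value of $\Phi$. The critical values are $2d-4j$ for $j=0,\dots,d$. So this holds
for all $E\in I\setminus\T$, except for $E=0$ when $d=1$.

For an integer $k\ge1$ and $k\le R<R'\le\infty$, we consider the weight
$$
w(n):=\left(\frac{1+|n|^2/R^2}{1+|n|^2/R'^2}\right)^k,\qquad\tau:=k/R\in(0,1].
$$
It satisfies $1\le w(n)\le\e^{2\tau|n|}$ and increases with $R'$. It is bounded if
$R'<\infty$, and is a polynomial if $R'=\infty$. The letter $c$ denotes constants
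which do not depend on $k,R,R'$. The goal of the section is the following estimate.

\begin{Proposition}\label{prop_weight}
For each $\varepsilon>0$ there exists $\tau_\varepsilon\in(0,1]$ such that, for
$f\in\B_E$,
\begin{equation}\label{eq_weight}
\|w\Gamma(E)f-\Gamma(E)wf\|\le\varepsilon\|wf\|
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $R'<\infty$ and $R\ge R_0$, with $R_0$ depending on $\varepsilon$ and
$k$ but not on $R'$,
\item[(b)] $R'=\infty$, $\tau\le\tau_\varepsilon$, and $f$ decays faster than any
power.
\end{enumerate}
\end{Proposition}

\subsection{A conjugate operator adapted to the weight}

Let $r(x):=(R^2+|x|^2)^{1/2}$, and let $U_e$ be the translation by $e\in\Z^d$. We
write $\S^m(s)$ for the class of operators $\sum_ea_e(n)U_e$ whose coefficients
extend to smooth functions on $\R^d$ with
$$
|\partial^\beta a_e|\le c_\beta\,s\,r^{m-|\beta|}.
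$$
Here the sum runs over a finite set, and neither this set nor the constants
$c_\beta$ depend on $k,R,R'$. Functions are identified with multiplication
operators. Since translations commute with each other, the Leibniz rule and the
mean value theorem give
\begin{equation}\label{eq_rules}
\S^m(s)\,\S^{m'}(s')\subset\S^{m+m'}(ss'),\qquad
\big[\S^m(s),\S^{m'}(s')\big]\subset\S^{m+m'-1}(ss').
\end{equation}
Elements of $\S^0(s)$ have norm at most $cs$. Also,
$\S^{-1}(1)\subset\S^{-1}(k)\subset\S^0(\tau)$.

Write $\varphi(x):=\log w(x)=F(|x|^2)$. One has
$|\partial^\beta\varphi|\le c_\beta kr^{-|\beta|}$ for $|\beta|\ge1$, and thus
$\varphi-\varphi(\,\cdot+e)\in\S^0(\tau)$ for $|e|=1$. Therefore,
\begin{equation}\label{eq_P}
P:=wLw^{-1}\in L+\S^0(\tau).
\end{equation}
We decompose $P=P_1+iP_2$ with $P_1,P_2$ self-adjoint. For neighbouring sites
$n,n'$, their matrix elements are $\cosh(\varphi(n)-\varphi(n'))$ and
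$-i\sinh(\varphi(n)-\varphi(n'))$.

Assume now that $R'<\infty$ and $\tau\le\frac16$. Since
$$
F'(t)=\frac{k(R'^2-R^2)}{(R^2+t)(R'^2+t)}>0,
$$
we can define, on finitely supported sequences,
$$
\mu(x):=F'(|x|^2)^{1/2},\qquad A:=\mu^{-1}P_2\,\mu^{-1},\qquad
D:=\mu A\mu^{-1}-A,\qquad C:=i[P_1,A].
$$
Note that $\mu^2\le kr^{-2}\le\tau$.

\begin{Lemma}\label{lemma_A}
One has $A\in\S^1(1)$, $D\in\S^0(1)$ and
$C\in8\sum_j\sin^2(\theta_j)+\S^0(\tau)$, where the sum is a Fourier multiplier.
The operator $A$ is essentially self-adjoint.
\end{Lemma}

\begin{proof}
Let $A_0:=i[L,|n|^2]\in\S^1(1)$. Take $|e|=1$, and set
$t_s:=(1-s)|x|^2+s|x+e|^2$ and $\Delta:=F(t_0)-F(t_1)$. The matrix element of $A_0$
between $x$ and $x+e$ is $-i(t_0-t_1)$. That of $A$ is obtained by multiplying it by
$$
\frac{\sinh(\Delta)}\Delta\cdot
\int_0^1\frac{F'(t_s)}{(F'(t_0)F'(t_1))^{1/2}}\,\d s.
$$
The first factor belongs to $1+\S^0(\tau)$. For the second one, observe that
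$$
\frac{F'(t_0)}{F'(t_s)}
=\left(1+s\,\frac{2x\cdot e+1}{R^2+|x|^2}\right)
\left(1+s\,\frac{2x\cdot e+1}{R'^2+|x|^2}\right).
$$
Both fractions belong to $\S^{-1}(1)$ and have modulus at most $3/R\le\frac12$.
Hence the second factor and the ratio $\mu(x)/\mu(x+e)$ belong to $1+\S^{-1}(1)$.
This gives $A\in A_0+\S^1(\tau)$ and $D\in\S^0(1)$.

The operator $[L,n_j]$ commutes with $L$ and has symbol $2i\sin(\theta_j)$. So
$i[L,A_0]=-2\sum_j[L,n_j]^2=8\sum_j\sin^2(\theta_j)$, and the claim on $C$ follows
from \eqref{eq_rules} and \eqref{eq_P}. Finally, $A$ and $[A,r]$ belong to
$\S^1(1)$, so that Nelson's commutator theorem \cite[Thm.~X.37]{RS2} applies with
comparison operator $r$.
\end{proof}

We keep the notation $A$ for the closure. As $P_2=\mu A\mu$, a smoothed sign of $A$
can be used to control the absolute value of $P_2$. The proof of the next lemma is
given in the Appendix.

\begin{Lemma}\label{lemma_com}
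Let $\lambda\in\{E-2,E+2\}$. There exist $b\ge1$, $\tau_0>0$ and $c_2>0$ with the
following property. If $R'<\infty$ and $\tau\le\tau_0$, then the operators
$G:=\arctan(A/b)$ and $Q:=(A-ib)^{-1}$ satisfy, for all $\psi\in\h$,
\begin{equation}\label{eq_com}
\big\langle\psi,i[P_1,G]\psi\big\rangle+2\re\langle P_2\psi,G\psi\rangle
\ge2\,|\langle\psi,P_2\psi\rangle|+\|Q\psi\|^2-c_2\|Q(P-\lambda)\psi\|^2.
\end{equation}
\end{Lemma}

\subsection{The estimate near the boundary of the open channels}

The next lemma is the core of the proof. Its constant is independent of the weight,
and also of the distance from the support of $\nu$ to $\lambda$.

\begin{Lemma}\label{lemma_edge}
Let $\lambda\in\{E-2,E+2\}$. There exist $\delta,c>0$ such that
$$
\|wT_\nu f\|\le c\,\|\nu\|_*\|wf\|
$$
whenever $\tau\le\tau_0$, $R'\le\infty$, $f\in\B_E$, $wf\in\h$, and
$\nu\in C^\infty_{\rm c}\big((E-2,E+2)\cap(\lambda-\delta,\lambda+\delta)\big)$.
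\end{Lemma}

\begin{proof}
By monotone convergence, we may assume that $R'<\infty$. Then $w$ is bounded, and
$x\mapsto w(x-L)^{-1}f$ is smooth from $(E-2,E+2)$ to $\h$. Thus
$$
y(t):=\int\nu(x)\,\e^{-it(x-\lambda)}\,w(x-L)^{-1}f\,\d x
$$
is an $\h$-valued Schwartz function, and $y(0)=wT_\nu f$ by \eqref{eq_T}. Writing
$x-\lambda=(x-L)+(L-\lambda)$, one finds
\begin{equation}\label{eq_evol}
iy'(t)=(P-\lambda)y(t)+h(t),\qquad h(t):=\e^{it\lambda}\kappa_\nu(t)\,wf.
\end{equation}
It follows that
\begin{align}
\tfrac\d{\d t}\|y\|^2&=2\langle y,P_2y\rangle+2\re\langle-ih,y\rangle,
\label{eq_norm}\\
\tfrac\d{\d t}\langle y,Gy\rangle
&=\big\langle y,i[P_1,G]y\big\rangle+2\re\langle P_2y,Gy\rangle
+2\re\langle-ih,Gy\rangle.\label{eq_G}
\end{align}
Set $Y:=\sup_t\|y(t)\|$ and $M:=\|\nu\|_*\|wf\|$. Then $\int\|h\|\,\d t\le M$ and
$\int\|h\|^2\d t\le M^2$. The left-hand side of \eqref{eq_G} has integral zero over
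$\R$, and $\|G\|\le\pi/2$. So Lemma \ref{lemma_com} gives
$$
2\int|\langle y,P_2y\rangle|\,\d t+\int\|Qy\|^2\d t
\le c_2\int\|Q(P-\lambda)y\|^2\d t+\pi MY.
$$
The Fourier transform of $Qy$ in time is supported in $[-\delta,\delta]$. Hence
\eqref{eq_evol}, Plancherel's theorem and the bound $\|Q\|\le1$ imply that
$$
\int\|Q(P-\lambda)y\|^2\d t\le2\int\|Qy'\|^2\d t+2M^2
\le2\delta^2\int\|Qy\|^2\d t+2M^2.
$$
Choosing $\delta$ such that $2c_2\delta^2\le1$, we get
$2\int|\langle y,P_2y\rangle|\,\d t\le2c_2M^2+\pi MY$. Finally, integrating
\eqref{eq_norm} from $-\infty$ gives $Y^2\le2c_2M^2+(\pi+2)MY$, and thus
$\|y(0)\|\le Y\le cM$.
\end{proof}

\subsection{Commutation with the weights}

\begin{proof}[Proof of Proposition \ref{prop_weight}]
We take $\tau_0$ and $\delta$ valid for both values of $\lambda$, and assume that
$\tau\le\tau_0$. If $2^{-J}<\delta$, then Lemma \ref{lemma_edge} gives
$$
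\sum_{j>J}\sum_\pm\big(\|wT_{\nu_j^\pm}f\|+\|T_{\nu_j^\pm}wf\|\big)
\le c\,2^{-J/2}\|wf\|.
$$
We fix $J$ so large that the right-hand side is at most $\frac\varepsilon2\|wf\|$.
By \eqref{eq_split}, it remains to show for $T:=T_{\nu_J}$ that
\begin{equation}\label{eq_bulk}
\|wTf-Twf\|\le\tfrac\varepsilon2\|wf\|.
\end{equation}

(a) The operator $T$ is the convolution with a rapidly decaying sequence. The
triangle inequality gives $r(n)\le r(n')(1+|n-n'|/R)$, and the same bound holds for
$(R'^2+|n|^2)^{1/2}$. Therefore,
$$
\left|\frac{w(n)}{w(n')}-1\right|\le\left(1+\frac{|n-n'|}R\right)^{4k}-1
\le\frac{4k}R\,(1+|n-n'|)^{4k}.
$$
By Young's inequality, $\|wTw^{-1}-T\|$ is at most $R^{-1}$ times a constant
depending only on $E$, $k$ and $J$. So \eqref{eq_bulk} holds for large $R$.

(b) Let $x$ be in the support of $\nu_J$, so that its distance to $E\pm2$ is at
least $\delta_J:=2^{-J-1}$, and let $f_x:=(x-L)^{-1}f$. The functions $\widehat f$
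and $\widehat{f_x}$ are smooth and vanish on the open set $\O_E$. The polynomial
$w$ acts on them as a differential operator. Hence $wf$ and $wf_x$ belong to
$\B_E$. The equality $(x-P)wf_x=wf$ can be written as
$$
(x-L)wf_x=wf+(P-L)wf_x,
$$
and so the last term also belongs to $\B_E$. Applying $(x-L)^{-1}$ and using
\eqref{eq_P}, we get
$$
\|wf_x-(x-L)^{-1}wf\|\le c\tau\delta_J^{-1}\|wf_x\|.
$$
If $c\tau\le\delta_J/2$, this implies that $\|wf_x\|\le2\delta_J^{-1}\|wf\|$, and
the right-hand side is at most $2c\tau\delta_J^{-2}\|wf\|$. We integrate against
$\nu_J$, whose integral is at most $1$, and apply \eqref{eq_T} to both $f$ and
$wf$. This gives \eqref{eq_bulk} for $\tau$ small enough, independently of $k$.
\end{proof}

\section{Spectrum and wave operators}\label{sec_spec}

\subsection{Invertibility of the boundary operator}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Set $K:=K_\alpha(E)$. By Lemma \ref{lemma_kernel}, it is enough to show that each
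$f\in\ker K$ vanishes, and we know that $f\in\B_E$. If $d=1$ and $E=0$, then $\O_E$
has full measure and $f=0$. In all other cases, Section \ref{sec_weight} applies.

Since $K$ is Fredholm, there exist a bounded operator $X$ and a compact operator
$Z$ with $1=XK+Z$. Choose a finite set $S\subset\Z^d$ with
$\|Z(1-1_S)\|\le\frac12$. Then there is $c_K>0$ such that
$$
\|h\|\le c_K\big(\|Kh\|+\|1_Sh\|\big),\qquad h\in\h.
$$
We apply this to $h=wf$. The equation $Kf=0$ gives
$$
Kwf=\sin(\alpha)\big(w\Gamma(E)f-\Gamma(E)wf\big).
$$
So, whenever \eqref{eq_weight} holds with $\varepsilon:=(2c_K)^{-1}$ and $wf\in\h$,
one has
\begin{equation}\label{eq_bound}
\|wf\|\le2c_K\|1_Swf\|\le2c_K\max_{n\in S}\e^{2|n|}\,\|f\|=:c_f.
\end{equation}

First, fix $k$, take $R$ as in Proposition \ref{prop_weight}(a), and let
$R'\to\infty$ in \eqref{eq_bound}. We obtain that $(1+|n|^2/R^2)^kf\in\h$. As $k$
is arbitrary, $f$ decays faster than any power.

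We can thus use Proposition \ref{prop_weight}(b), with $R'=\infty$ and
$R=k/\tau_\varepsilon$, for every $k\ge1$. Since $w(n)\ge2^k$ for $|n|\ge R$, the
bound \eqref{eq_bound} gives $|f(n)|\le c_f2^{-k}$ for $|n|\ge k/\tau_\varepsilon$.
Hence $f$ decays exponentially, and $\widehat f$ is real analytic. As $\widehat f$
vanishes on the nonempty open set $\O_E$, we conclude that $f=0$.
\end{proof}

\subsection{Completeness of the wave operators}

We use two results on locally smooth operators
\cite[Thms.~XIII.30 \& XIII.31]{RS4}. Let $J$ be a bounded open interval. First, a
closed $H$-bounded operator $X$ is $H$-smooth on $J$ if
$|\eta|\,\|X(\lambda+i\eta-H)^{-1}\|^2$ is bounded for $\lambda\in J$ and
$0<|\eta|<1$. Secondly, assume that $H-H_0=X^*X_0$ in the form sense, with $X$
$H$-bounded and $H$-smooth on $J$, and $X_0$ $H_0$-bounded and $H_0$-smooth on $J$.
Then the limits $\slim_{t\to\pm\infty}\e^{itH}\e^{-itH_0}1_J(H_0)$ exist and map
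$\Ran1_J(H_0)$ unitarily onto $\Ran1_J(H)$.

\begin{proof}[Proof of Theorem \ref{thm_spec}]
Let $\alpha:=\arctan(V)$, and let $J$ be an open interval with compact closure in
the open set $\Omega$. By Theorem \ref{thm_main} and norm continuity, there exist
$M,\eta_0>0$ such that $\|K_\alpha(z)^{-1}\|\le M$ for $z=\lambda+i\eta$ with
$\lambda\in J$ and $0<\eta\le\eta_0$. For such $z$, one has
$\gamma(z-H_0)^{-1}\gamma^*=\Gamma(z)$, and thus
\begin{equation}\label{eq_free}
\eta\,\|\gamma(z-H_0)^{-1}\|^2=\|\im\Gamma(z)\|\le1.
\end{equation}
Take $\Psi\in\H$, and set $u:=\gamma(z-H)^{-1}\Psi$, $f:=Vu$ and
$u_0:=\gamma(z-H_0)^{-1}\Psi$. The resolvent equation gives $u=u_0+\Gamma(z)f$.
Since $\cos(\alpha)f=\sin(\alpha)u$, it follows that
$K_\alpha(z)f=\sin(\alpha)u_0$. Therefore,
\begin{equation}\label{eq_uf}
\|f\|\le M\|u_0\|\quad\hbox{and}\quad\|u\|\le(1+M)\|u_0\|.
\end{equation}
For $\eta\in[\eta_0,1]$, the operators $\gamma(z-H)^{-1}$ and
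$V\gamma(z-H)^{-1}=\gamma(H-H_0)(z-H)^{-1}$ are uniformly bounded. The bounds for
$\eta<0$ follow by complex conjugation.

Taking $\Psi\in\Ran\gamma^*$ in \eqref{eq_uf} proves (a). By \eqref{eq_free} and
\eqref{eq_uf}, $\gamma$ is $H_0$-smooth and $V\gamma$ is $H$-smooth on $J$. So the
wave operators exist and are complete on $J$. They intertwine $H_0$ and $H$, and
thus the spectrum of $H$ in $J$ is purely absolutely continuous. Since $\Omega$ is
a countable union of such intervals, this proves (b) and (c).
\end{proof}

\subsection{Determination of the guiding set}

Changing $\alpha$ by a function tending to zero changes $K_\alpha(E)$ by a compact
operator, and so does not affect the Fredholm property.

\begin{proof}[Proof of Corollary \ref{cor_JL}]
Fix $E\in I$. In the first case of \eqref{eq_cond}, we may modify $V$ on a finite
set so that $\sup|V|<1$. Then $K_\alpha(E)=\cos(\alpha)\big(1-V\Gamma(E)\big)$ is
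invertible because $\|\Gamma(E)\|\le1$. In the second case, we note that
$\|\Gamma(E)^{-1}\|\le\zeta(|E|+2d)<\zeta(4d+2)$. After a modification on a finite
set, $\inf|V|>\|\Gamma(E)^{-1}\|$, and then
$$
K_\alpha(E)=-\sin(\alpha)\big(1-V^{-1}\Gamma(E)^{-1}\big)\Gamma(E)
$$
is invertible. Thus $\Sigma(V)=\varnothing$. The other claims follow from Theorem
\ref{thm_spec}, since $\T$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_stable}]
As $|\arctan(V)-\arctan(V_0)|\le|W|$, one has $\Sigma(V)=\Sigma(V_0)$. Let
$\alpha:=\arctan(V_0)$ and $\Gamma:=\Gamma(E)$.

(a) The Bloch--Floquet transformation turns $1-V_0\Gamma$ into the operator of
multiplication by the matrix in the statement, which is continuous in $\theta$.
Such an operator is Fredholm if and only if the determinant has no zero.

(b) We use the Cayley transform as in \cite{BBP03}. Let
$\beta(n):=\pi\omega\cdot n+\omega_0$. Up to an invertible multiplication operator
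on the left, $K_\alpha(E)$ is equal to
$$
\cos(\beta)-a\sin(\beta)\Gamma
=\tfrac12\,\e^{i\beta}\big(1+\e^{-2i\beta}q\big)(1+ia\Gamma),\qquad
q:=(1-ia\Gamma)(1+ia\Gamma)^{-1}.
$$
Here $1+ia\Gamma$ is invertible since $\im g\le0$. The symbol of $q$ is continuous,
has modulus at most $1$, and has modulus less than $1$ on $\O_E$. The operator
$\e^{-2i\beta}$ translates $\theta$ by $2\pi\omega$. This translation is minimal,
so there exists $m$ such that any $m$ consecutive points of an orbit meet $\O_E$.
Hence $\|(\e^{-2i\beta}q)^m\|<1$, and $K_\alpha(E)$ is invertible.

(c) By \cite{LS14}, a norm limit of band operators in $\ell^2(\Z^d)$ is Fredholm if
and only if all its limit operators are invertible. (The limit operators are the
strong limits of its translates along sequences tending to infinity.) This applies
to $K_\alpha(E)$, because $\Gamma$ has a continuous symbol. Its limit operators are
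the operators $K_{\alpha'}(E)$, with $\alpha':\Z^d\to[-\frac\pi2,\frac\pi2]$ a
pointwise limit of translates of $\alpha$ along such a sequence. By assumption,
each $\alpha'$ has finite support. So $K_{\alpha'}(E)-1$ has finite rank, and
Theorem \ref{thm_main} shows that $K_{\alpha'}(E)$ is invertible for $E\notin\T$.
\end{proof}

We end by showing that the assumptions cannot be weakened.

\begin{Remark}\label{rem_sharp}
Let $V$ be equal to a constant $a$. By \eqref{eq_g}, $\Sigma(V)=\varnothing$ if
$|a|<1$, and
$$
\Sigma(V)=I\cap\big(a+a^{-1}+[-2d,2d]\big)\quad\hbox{if $|a|\ge1$.}
$$
If $|a|>1$, then the vectors $f\otimes(a^{-m})_{m\in\N}$, $f\in\h$, form a reducing
subspace orthogonal to the ranges of the wave operators. On this subspace $H$ acts
as $L+a+a^{-1}$, whose spectrum meets $I$ in an interval when
$1<|a|<\zeta(4d+2)$. So completeness on the band fails for every constant strictly
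between the two bounds in \eqref{eq_cond}.
\end{Remark}

\begin{Example}\label{ex_eigen}
For $d=1$, there is a potential $V(n)=1+O(|n|^{-1/2})$ for which $E=2$ is an
eigenvalue of $H$. Indeed, take a real $\chi_0\in C^\infty_{\rm c}\big((-1,1)\big)$
equal to $1$ near $0$, and set
$$
u(n):=\re\left(\e^{i\pi(2n+1)/4}\int_0^\infty\xi\,\chi_0(\xi)\,\e^{in\xi}\,\d\xi\right)
=-\frac{\cos\big(\pi(2n+1)/4\big)}{n^2}+O(|n|^{-3}).
$$
Then $u\in\B_2$, and the cosine has modulus $2^{-1/2}$. The real sequence
$f:=\Gamma(2)^{-1}u$ is given by the same integral with the additional factor
$$
\zeta\big(2+2\sin(\xi)\big)=1+\sin(\xi)+\big(\sin(\xi)(2+\sin(\xi))\big)^{1/2}.
$$
Hence $f-u=O(|n|^{-5/2})$. The sequence $u$ has finitely many zeros. We remove them
by adding to $u$ a small generic real sequence whose Fourier transform is smooth
and supported in $(\frac\pi2,\frac{3\pi}2)$; this does not affect the asymptotics.
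Then $V:=f/u=1+O(|n|^{-1/2})$. By \eqref{eq_g},
$\psi(\,\cdot\,,m):=\Gamma(2)^mu$ solves $H\psi=2\psi$. Finally $\psi\in\H$, since
$\widehat u$ is bounded and $\big(1-g(2-\Phi)^2\big)^{-1}$ is integrable on
$(\frac\pi2,\frac{3\pi}2)$.
\end{Example}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lemma_com}]
Let $\tau\le\frac16$ and $b\ge\max\{1,2\|D\|\}$. The constants $c$ below do not
depend on $b$. For real $s$ with $|s|\ge b$, set $Q_s:=(A-is)^{-1}$, so that
$Q=Q_b$. One has
$$
\|Q_s\|\le|s|^{-1},\qquad\|AQ_s\|\le1,\qquad\|Q_s\psi\|\le\|Q\psi\|.
$$
If $T\in\S^0(1)$, then $[A,T]\in\S^0(1)$ by \eqref{eq_rules}. So $T$ preserves the
domain of $A$, and
\begin{equation}\label{eq_res}
[T,Q_s]=Q_s[A,T]Q_s.
\end{equation}
The functional calculus gives
\begin{equation}\label{eq_int}
G=\tfrac12\slim_{N\to\infty}\int_{b<|s|<N}Q_s\,\d s
\quad\hbox{and}\quad
\tfrac12\int_{|s|>b}Q_s^2\,\d s=-b\,Q^*Q.
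\end{equation}

(i) We first estimate the commutator. By \eqref{eq_res}, one has
$i[P_1,Q_s]=-Q_sCQ_s$ and
$$
2Q_sCQ_s=Q_s^2C+CQ_s^2-\big[Q_s,[Q_s,C]\big]
=Q_s^2C+CQ_s^2-Q_s^2\big[A,[A,C]\big]Q_s^2.
$$
Inserting this in \eqref{eq_int}, we get
$$
i[P_1,G]=\tfrac b2\big(Q^*QC+CQ^*Q\big)
+\tfrac14\int_{|s|>b}Q_s^2\big[A,[A,C]\big]Q_s^2\,\d s.
$$
The expectation of the integrand in $\psi$ has modulus at most
$cs^{-2}\|Q\psi\|^2$. Also, $\|[Q,C]\psi\|\le cb^{-1}\|Q\psi\|$ by \eqref{eq_res}.
Hence
$$
\big\langle\psi,i[P_1,G]\psi\big\rangle
\ge b\,\langle Q\psi,CQ\psi\rangle-c\|Q\psi\|^2.
$$
Since $\lambda$ is not a critical value of $\Phi$, there exist by compactness
$c_0,c_1>0$ such that
$$
8\sum_j\sin^2(\theta_j)\ge2c_0-c_1\big(\Phi(\theta)-\lambda\big)^2
\quad\hbox{for all $\theta$.}
$$
Lemma \ref{lemma_A} then gives $C\ge2c_0-c\tau-c_1(L-\lambda)^2$. Moreover,
\eqref{eq_P} and \eqref{eq_res} imply that
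$$
\|(L-\lambda)Q\psi\|\le\|Q(P-\lambda)\psi\|+c(\tau+b^{-1})\|Q\psi\|.
$$
Therefore,
$$
\big\langle\psi,i[P_1,G]\psi\big\rangle
\ge b\big(2c_0-c\tau-cb^{-1}\big)\|Q\psi\|^2-2c_1b\,\|Q(P-\lambda)\psi\|^2.
$$
We now fix $b$ large. For all sufficiently small $\tau$, we obtain
\begin{equation}\label{eq_one}
\big\langle\psi,i[P_1,G]\psi\big\rangle
\ge2\|Q\psi\|^2-2c_1b\,\|Q(P-\lambda)\psi\|^2.
\end{equation}

(ii) We turn to the term containing $P_2=\mu A\mu$. As $r\mu$ is bounded, $\mu$
maps $\h$ into the domain of $A$. The relation $\mu A=(A+D)\mu$ gives
$\mu Q_s=\widetilde Q_s\mu$, where $\widetilde Q_s:=(A+D-is)^{-1}$ has norm at most
$2|s|^{-1}$. By the resolvent equation and \eqref{eq_res},
$$
\widetilde Q_s=Q_s-Q_s^2D+Z_s,\qquad
Z_s:=-Q_s^2[A,D]Q_s+Q_sD\widetilde Q_sDQ_s,
$$
and $\|AZ_s\|\le cs^{-2}$. Set $\phi:=\mu\psi$. It follows from \eqref{eq_int} that
$$
\langle P_2\psi,G\psi\rangle=\langle A\phi,\mu G\psi\rangle
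=\langle A\phi,G\phi\rangle+b\,\langle A\phi,Q^*QD\phi\rangle
+\tfrac12\int_{|s|>b}\langle\phi,AZ_s\phi\rangle\,\d s.
$$
Since $\|bAQ^*Q\|\le\frac12$, the last two terms have modulus at most
$c\|\phi\|^2$. For real $x$, one has $x\arctan(x/b)\ge\frac\pi2|x|-b$. As
$\frac\pi2>1$, there exists a constant $c_b$ such that
$$
x\arctan(x/b)-c\ge|x|-c_b\,(x^2+b^2)^{-1},\qquad x\in\R.
$$
Hence
$$
\re\langle P_2\psi,G\psi\rangle\ge\langle\phi,|A|\phi\rangle-c_b\|Q\phi\|^2
\ge|\langle\psi,P_2\psi\rangle|-c_b\|Q\mu\psi\|^2.
$$
Finally, the relation $\mu Q=\widetilde Q_b\mu$ gives $Q\mu=(1+QD)\mu Q$. Since
$\|QD\|\le\frac12$ and $\mu^2\le\tau$, one has
$\|Q\mu\psi\|^2\le3\tau\|Q\psi\|^2$. So, if $6c_b\tau\le1$, then
\begin{equation}\label{eq_two}
2\re\langle P_2\psi,G\psi\rangle\ge2\,|\langle\psi,P_2\psi\rangle|-\|Q\psi\|^2.
\end{equation}
Adding \eqref{eq_one} and \eqref{eq_two} proves \eqref{eq_com} with $c_2:=2c_1b$.
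\end{proof}

\end{document}
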